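# Tight Speed Augmentation Bounds for Weighted Flow Time on Capacitated Machines

Claude

*Autonomous unpublished manuscript*

## Abstract

In Capacitated Machine Scheduling (CMS), jobs arrive online, and each job holds fixed amounts of $d$ resources while it runs. A machine may run any set of jobs whose demands fit, and the goal is to minimize the total weighted flow time. For one resource, Fox and Korupolu (2013) gave a constant-competitive algorithm with speed $1.75$. They also showed that speed $1+\varepsilon$ suffices if the capacity is enlarged by a factor $1+\varepsilon$. This leaves open how much speed is needed at the true capacity.

We prove that for deterministic non-migratory algorithms on unrelated machines, the threshold is exactly $d+1/2$ for every $d\ge 1$. Above this speed, there is a constant-competitive algorithm that assigns each job to a machine on arrival. Below it, the competitive ratio grows at least polynomially with the number of jobs. For one resource, this improves $1.75$ to the optimal $3/2+\varepsilon$. We also show that speed $1+\varepsilon$ is not enough even on a single machine with one resource: every constant-competitive algorithm, randomized or not, needs speed at least $25/24$.

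## 1 Introduction

We study the following online problem, which we call Capacitated Machine Scheduling (CMS). There are $m$ machines, each with one unit of each of $d$ resources, and $n$ jobs. Job $j$ has a release time $r_j$ and a weight $w_j>0$. On machine $i$, it has a processing time $p_{ij}\in(0,\infty]$ and a nonzero demand vector $s_{ij}\in[0,1]^d$. All of this is revealed at time $r_j$. A set $S$ of jobs is *feasible* on machine $i$ if
$$\sum_{j\in S}s_{ij}\le \mathbf 1$$
holds in every coordinate. At any time, each machine runs a feasible set, and each job runs on at most one machine. Preemption is allowed. If job $j$ completes at time $C_j$, its flow time is $F_j=C_j-r_j$. The objective is to minimize $\sum_j w_jF_j$.

The model describes servers that host several jobs under limits on processors, memory and bandwidth. For $d=1$, it contains the preemptive scheduling of rigid parallel tasks on clusters.

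Even on one machine, no online algorithm has a bounded competitive ratio [6]. We therefore use speed augmentation [9]. With speed $\sigma$, job $j$ needs time $p_{ij}/\sigma$ on machine $i$. An algorithm is *$\sigma$-speed $c$-competitive* if its cost at speed $\sigma$ is always at most $c\cdot\mathrm{OPT}$, where $\mathrm{OPT}$ is the optimal offline cost at speed $1$. It is *scalable* if it is $(1+\varepsilon)$-speed $O(1)$-competitive for every fixed $\varepsilon>0$.

An algorithm is *non-migratory* if it processes each job on only one machine. It uses *immediate dispatch* if it also selects this machine at the job's release. In the special case of *restricted assignment*, each job has one processing time, one demand vector and a set of eligible machines.

### 1.1 Related work

For a machine that runs one job at a time, weighted flow time has no constant competitive ratio. This was shown by Bansal and Chan [2] for deterministic algorithms and by Lindermayr [10] for randomized ones. Becchetti, Leonardi, Marchetti-Spaccamela and Pruhs [3] showed that Highest Density First is scalable. Chadha, Garg, Kumar and Muralidhara [4] gave a scalable non-migratory algorithm for unrelated machines, and Anand, Garg and Kumar [1] developed a dual-fitting analysis for that setting.

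The closest work is that of Fox and Korupolu [6], who studied CMS with $d=1$. They gave constant-competitive algorithms with capacity $2+\varepsilon$, with speed $1.75$, and with both speed and capacity $1+\varepsilon$. They also extended their results to unrelated machines. At unit capacity, we know of no later improvement on $1.75$, and of no lower bound that excludes a scalable algorithm. Vaze [14] studied competitive flow time for jobs that need several servers at once.

A different model lets a job run at a fractional rate in exchange for a proportional share of its resources. It is part of the polytope scheduling framework of Im, Kulkarni and Munagala [7]; see [8, 15] for recent results. Those feasible rates are not available in CMS. For example, two jobs of demand $0.6$ can each run at rate $5/6$ in that model, while their rates in CMS sum to at most $1$.

In queueing theory, the MaxWeight rule of Tassiulas and Ephremides [13] was applied to machine configurations by Maguluri, Srikant and Ying [11]. Psychas and Ghaderi [12] combined it with a fixed partition of the demands and obtained $2/3$ of the maximum throughput for one resource. The factor $3/2$ thus already appears there, as a stability guarantee for stochastic arrivals.

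| Setting | Speed | Capacity | Competitive ratio | Source |
|---|---|---|---|---|
| $d=1$ | $1$ | $2+\varepsilon$ | $O(1)$ | [6] |
| $d=1$ | $1+\varepsilon$ | $1+\varepsilon$ | $O(1)$ | [6] |
| $d=1$ | $1.75$ | $1$ | $O(1)$ | [6] |
| any $d$ | $d+\frac12+\varepsilon$ | $1$ | $O(1)$ | Theorem 1.1 |
| any $d$, deterministic, non-migratory | $d+\frac12-\varepsilon$ | $1$ | $\Omega(n^{1/(d+1)})$ | Theorem 1.2 |
| $d=1$, one machine, randomized | $\frac{25}{24}-\varepsilon$ | $1$ | $\Omega(n^{1/4})$ | Theorem 1.3 |
| any $d$ | $1+\varepsilon$ | $1+\varepsilon$ | $O(1)$ | Corollary 3.7 |

*Table 1: Results for CMS. Hidden constants depend only on $d$ and $\varepsilon$.*

### 1.2 Our contribution

We first give an algorithm for any number of resources.

**Theorem 1.1.** *For every $d\ge1$ and $\varepsilon\in(0,1]$, CMS has a deterministic immediate-dispatch algorithm that is $(d+\frac12+\varepsilon)$-speed $(2d/\varepsilon)^{O(d^2)}$-competitive. This holds even if the offline optimum may migrate jobs.*

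For $d=1$, the speed is $3/2+\varepsilon$ and the ratio is polynomial in $1/\varepsilon$. This improves on [6] already for a single machine. For fixed $d$ and $\varepsilon$, the algorithm uses $O(n(n+m))$ arithmetic operations.

The constant $d+\frac12$ is optimal, even for algorithms that postpone the choice of a machine.

**Theorem 1.2.** *Let $d\ge1$ and $1\le\sigma<d+\frac12$. Every deterministic non-migratory algorithm for CMS with speed $\sigma$ has competitive ratio $\Omega(n^{1/(d+1)})$. This holds for unit weights, restricted assignment, and a number of machines that depends only on $d$ and $\sigma$.*

The proof of Theorem 1.2 uses that a started job is tied to its machine. Our last theorem rules out scalable algorithms even when there is no machine to choose.

**Theorem 1.3.** *Let $1\le\sigma<\frac{25}{24}$. On a single machine with one resource and unit weights, every randomized algorithm with speed $\sigma$ has competitive ratio $\Omega(n^{1/4})$ against an oblivious adversary.*

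Hence the extra capacity in the $(1+\varepsilon)$-speed algorithm of [6] cannot be removed. Both lower bounds hold regardless of running time, and both compare with non-migratory offline schedules. We do not determine the exact threshold for a single machine.

## 2 Notation and Preliminaries

In Sections 2 and 3, we fix $d$ and $\varepsilon\in(0,1]$ and set
$$L=\left\lceil \frac{36d^3}{\varepsilon}\right\rceil,\qquad \delta=\frac1{L(L+1)^d},\qquad \gamma=\frac{\delta}{2L},\qquad \eta=\frac dL,\qquad B=\frac2\delta .$$
Both $1/2$ and $1$ are multiples of $\gamma$. We write $\|s\|$ for the largest coordinate of $s$.

### 2.1 Notation

On machine $i$, job $j$ receives a *type* $a_{ij}\in[0,1]^d$ and a *share* $h_{ij}\in(0,1]$. One can think of the type as the shape of a container, and of the share as the fraction of one container that the job uses. With $s=s_{ij}$ and coordinatewise ceilings, we distinguish two kinds of jobs.

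- **Large jobs** have $\|s\|>\delta$. We set $h_{ij}=1$ and $a_{ij}=\gamma\lceil s/\gamma\rceil$.
- **Tiny jobs** have $\|s\|\le\delta$. We set $h_{ij}=\|s\|/\delta$ and $a_{ij}=(\delta/L)\lceil Ls/\|s\|\rceil$.

In both cases,
$$s_{ij}\le h_{ij}a_{ij}\le s_{ij}+\frac{\|s_{ij}\|}{L}\mathbf 1. \tag{1}$$

A tiny type has $\|a\|=\delta$ and a large type has $\|a\|>\delta$, so no type is of both kinds. There are at most $(L+1)^d$ tiny types. All coordinates are multiples of $\gamma$, so the total number $K$ of types is at most $(1/\gamma+1)^d=(2d/\varepsilon)^{O(d^2)}$.

**Definition 2.1 (Configuration).** A *configuration* assigns an integer $c_a\ge0$ to each type $a$ such that $\sum_a c_a\,a\le\mathbf 1$. Given a *price* $v_a\ge 0$ for each type, the best value of a configuration is
$$M(v)=\max_{c}\sum_a c_av_a .$$

The function $M$ is nondecreasing in every price. Every configuration has $c_a\le B$ for all $a$.

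**Observation 2.2.** *For all prices $v$:*

1. *Every type has $v_a\le M(v)$.*
2. *If $\|a\|\le\frac12$, then $v_a\le M(v)/2$.*
3. *The prices of the tiny types sum to at most $M(v)/L$.*

*Proof.* One copy of any type is a configuration, and so are two copies of a type with $\|a\|\le\frac12$. For a tiny type, $1/\delta$ copies form a configuration, so its price is at most $\delta M(v)$. Finally, $(L+1)^d\delta=1/L$. ∎

### 2.2 Preliminaries

Let $X$ be a finite collection of *items*, each of which is a copy of some type. Its *load* is the sum of these vectors, and its *value* $v(X)$ is the sum of their prices. The following lemma frees a small amount of one resource at little more than the price of one item.

**Lemma 2.3.** *Suppose that a collection $Y$ has load at least $\frac12$ in resource $k$. Then some $Z\subseteq Y$ has load at least $\eta$ in resource $k$ and satisfies*
$$v(Z)\le\max_{a\in Y}v_a+2\eta\,v(Y).$$

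*Proof.* Sort the items of $Y$ with $a_k>0$ by nondecreasing $v_a/a_k$. Let $Z$ be the shortest prefix with load at least $\eta$ in resource $k$. It exists because $\eta\le\frac12$.

Without its last item, $Z$ has load less than $\eta$. The value per unit of load in any prefix is at most that of the whole list, which is at most $2v(Y)$. So all items of $Z$ but the last have total value at most $2\eta\,v(Y)$. ∎

## 3 Algorithm for Capacitated Machine Scheduling

This section proves Theorem 1.1.

### 3.1 Outline and Techniques

The algorithm combines three known rules: dispatch by marginal cost [1, 4], MaxWeight over configurations [11, 13], and Highest Density First within each type [3]. We analyze it with a potential function and a dual-fitting inequality in the style of [1]. The constant $d+\frac12$ comes from a packing bound for the rounded demands.

Let
$$\sigma=d+\tfrac12+\varepsilon,\qquad \sigma_0=d+\tfrac12+\tfrac\varepsilon2 .$$
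The algorithm simulates a *virtual schedule* at speed $\sigma_0$. Each real machine has speed $\sigma$ and runs the same jobs as its virtual copy, omitting those that it has already finished. Unless stated otherwise, all quantities refer to the virtual schedule.

On machine $i$, job $j$ has *volume* $V_{ij}=h_{ij}p_{ij}$ and *density* $\omega_{ij}=w_j/V_{ij}$. We drop the index $i$ once the job is dispatched. Its remaining volume $q_j(t)$ starts at $V_j$ and falls at rate $\sigma_0h_j$ while the job runs. Its *fractional weight* is $\omega_jq_j(t)\le w_j$.

Let $J_{ia}(t)$ be the set of unfinished jobs of type $a$ on machine $i$. The price vector $v_i(t)$ of machine $i$ is given by
$$v_{ia}(t)=\sum_{j\in J_{ia}(t)}\omega_jq_j(t).$$

**Algorithm 1: The virtual schedule**

1. When job $j$ arrives, compute for each machine $i$ with $p_{ij}<\infty$, writing $a=a_{ij}$,
$$\alpha_{ij}=V_{ij}\sum_{j'\in J_{ia}(r_j)}\min(\omega_{ij},\omega_{j'})\,q_{j'}(r_j)+2Bw_jp_{ij}.$$
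Dispatch $j$ to a machine that attains $\alpha_j=\min_i\alpha_{ij}$. Simultaneous arrivals are handled one at a time.
2. Whenever machine $i$ receives or completes a job, choose a configuration $c$ that attains $M(v_i(t))$.
3. For each type $a$, sort $J_{ia}(t)$ by nonincreasing density and select the longest prefix of total share at most $c_a$. Run the selected jobs until Step 2 is next executed on this machine.

By (1), the selected jobs have total demand at most $\sum_ac_a\,a\le\mathbf 1$, so the schedule is feasible. If a machine has unfinished jobs, its configuration has positive value. Since all shares are at most $1$, the machine then runs at least one job. Thus every job finishes.

Define
$$\mathcal M=\sum_i\int_0^\infty M(v_i(t))\,dt,\qquad \rho=d+\frac12+\frac{7d^3}{L}.$$
The next three subsections establish the following properties.

**Properties 3.1.**

- **(P1)** For all prices $v$ and every feasible set $S$ on a machine $i$, we have $\sum_{j\in S}h_{ij}v_{a_{ij}}\le\rho M(v)$.
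- **(P2)** $\sum_j\alpha_j\ge\sigma_0(1-1/L)\,\mathcal M$.
- **(P3)** $\sum_j\alpha_j\le\rho\,\mathcal M+(\sigma_0+2)B\cdot\mathrm{OPT}$.

We first show that they suffice.

**Lemma 3.2.** *Given Properties 3.1, the real schedule has cost at most*
$$\frac{8\sigma(\sigma_0+2)KB}{\varepsilon^2}\,\mathrm{OPT}.$$

*Proof.* Since $\sigma_0\le2d$, the choice of $L$ gives
$$\sigma_0(1-1/L)-\rho\ \ge\ \frac\varepsilon2-\frac{9d^3}{L}\ \ge\ \frac\varepsilon4. \tag{2}$$
Together with (P2) and (P3), this yields $\mathcal M\le(4/\varepsilon)(\sigma_0+2)B\cdot\mathrm{OPT}$.

We now use the standard conversion from fractional to integral flow time [3]. While a job is unfinished in the real schedule, the virtual schedule has processed less than a $\sigma_0/\sigma$ fraction of it. Its fractional weight is therefore at least $w_j\varepsilon/(2\sigma)$. By Observation 2.2,
$$\sum_jw_jF_j\le\frac{2\sigma}{\varepsilon}\sum_i\int_0^\infty\sum_av_{ia}(t)\,dt\le\frac{2\sigma K}{\varepsilon}\,\mathcal M .$$
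Combining the two bounds proves the lemma. ∎

### 3.2 Packing the Rounded Demands

Fix prices $v$ and a feasible set $S$ on machine $i$, and write $M=M(v)$. For each type $a$, add up the shares of the jobs of type $a$ in $S$ and round down. Let $X$ contain this many copies of $a$. We call an item *big* if one of its coordinates exceeds $\frac12$.

**Observation 3.3.** *The collection $X$ has load at most $(1+\eta)\mathbf 1$ and contains at most $d$ big items. Moreover,*
$$\sum_{j\in S}h_{ij}v_{a_{ij}}\le v(X)+M/L.$$

*Proof.* Summing the $d$ capacity constraints gives $\sum_{j\in S}\|s_{ij}\|\le d$. The load bound then follows from (1).

A big item corresponds to a large job. Since $\frac12$ is a multiple of $\gamma$, the true demand of this job also exceeds $\frac12$ in some resource. Each resource admits at most one such job.

Rounding down loses nothing for large types and less than one copy of each tiny type. The last claim thus follows from Observation 2.2. ∎

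**Lemma 3.4.** *Property (P1) holds.*

*Proof.* Let $R\subseteq X$ consist of the items that are not big. We distinguish two cases.

**Case 1:** $R$ has load at most $\frac12$ in every resource. Two copies of $R$ form a configuration, so $v(R)\le M/2$. Each big item has price at most $M$. Hence $v(X)\le(d+\frac12)M$.

**Case 2:** $R$ has load more than $\frac12$ in some resource $k_0$. Apply Lemma 2.3 to $R$ and $k_0$. No item of $R$ is big, so the resulting subset has value at most $M/2+2\eta\,v(X)$.

For every other resource $k$ in which $X$ has load more than $1$, apply Lemma 2.3 to $X$ and $k$. This gives at most $d-1$ further subsets, each of value at most $M+2\eta\,v(X)$.

Remove the union of all these subsets from $X$. Every overloaded resource loses load at least $\eta$, so the remaining items form a configuration. Their value is at most $M$. Therefore,
$$v(X)\le \frac M2+(d-1)M+M+2d\eta\,v(X).$$

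In both cases, $(1-2d\eta)\,v(X)\le(d+\frac12)M$. Since $2d\eta=2d^2/L\le\frac12$, we obtain
$$v(X)\le\Big(d+\frac12\Big)\Big(1+\frac{4d^2}L\Big)M\le\Big(d+\frac12+\frac{6d^3}{L}\Big)M .$$
Observation 3.3 completes the proof. ∎

### 3.3 Bounding the Progress of the Algorithm

**Lemma 3.5.** *Property (P2) holds.*

*Proof.* Consider the potential
$$\Psi(t)=\frac12\sum_{i,a}\ \sum_{j,j'\in J_{ia}(t)}\min(\omega_j,\omega_{j'})\,q_j(t)\,q_{j'}(t),$$
where the inner sum is over ordered pairs and includes $j=j'$. It is zero at the beginning and at the end, and it does not jump when a job completes.

When job $j$ is dispatched, $\Psi$ increases by the first term of $\alpha_j$ plus $\frac12w_jV_j$. Since $\frac12V_j\le Bp_j$, the total increase of $\Psi$ is at most
$$\sum_j\alpha_j-B\sum_jw_jp_j. \tag{3}$$

Now fix a machine $i$ and a time $t$ between two executions of Step 2 on it. Let $t_0$ be the time of the earlier one, and let $c$ be the configuration chosen then. Let $u_a$ be the total fractional weight of the *waiting* jobs of type $a$. Let $W_a$ be the total weight of the *running* jobs of type $a$. The waiting jobs have not changed since $t_0$, so
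$$v_{ia}(t_0)-W_a\le u_a\le v_{ia}(t_0). \tag{4}$$

A running job $j$ of type $a$ is at least as dense as every waiting job of that type. Hence
$$\frac{\partial\Psi}{\partial q_j}=\sum_{j'\in J_{ia}(t)}\min(\omega_j,\omega_{j'})\,q_{j'}(t)\ge u_a .$$

If $u_a>0$, some job of type $a$ was not selected in Step 3. The running jobs of type $a$ then have total share exactly $c_a$ if $a$ is large, and more than $c_a-1$ if $a$ is tiny. Thus machine $i$ decreases $\Psi$ at a rate of at least $\sigma_0$ times
$$
\begin{aligned}
\sum_ac_au_a-\sum_{a\text{ tiny}}u_a
&\ge(1-1/L)\,M(v_i(t_0))-B\sum_aW_a\\
&\ge(1-1/L)\,M(v_i(t))-B\sum_aW_a .
\end{aligned}
$$
The first inequality uses (4), the choice of $c$, the bound $c_a\le B$ and Observation 2.2. The second holds because no price on machine $i$ has increased since $t_0$.

Job $j$ runs for time $p_j/\sigma_0$. Integrating over time and summing over the machines shows that the total decrease of $\Psi$ is at least
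$$\sigma_0(1-1/L)\,\mathcal M-B\sum_jw_jp_j .$$
The total decrease equals the total increase, so (3) gives the claim. ∎

### 3.4 Comparing with the Optimum

**Lemma 3.6.** *Property (P1) implies Property (P3).*

*Proof.* Fix a job $j$, a machine $i$ with $p_{ij}<\infty$ and a time $t>r_j$. Let $a=a_{ij}$. Each job $j'$ in the sum that defines $\alpha_{ij}$ satisfies
$$\min(\omega_{ij},\omega_{j'})\,q_{j'}(r_j)\le\omega_{j'}q_{j'}(t)+\omega_{ij}\big(q_{j'}(r_j)-q_{j'}(t)\big).$$
Machine $i$ processes volume of type $a$ at rate at most $\sigma_0B$. Summing over $j'$ and using $V_{ij}\omega_{ij}=w_j$, we get
$$\alpha_j\le\alpha_{ij}\le V_{ij}\,v_{ia}(t)+\sigma_0Bw_j(t-r_j)+2Bw_jp_{ij}. \tag{5}$$

Take an optimal schedule, possibly with migration, with flow times $F_j^*$. Let $x_{ij}(t)=1$ if it runs $j$ on $i$ at time $t$, and $x_{ij}(t)=0$ otherwise. Then
$$\sum_i\int\frac{x_{ij}(t)}{p_{ij}}\,dt=1,\qquad\sum_i\int x_{ij}(t)\,dt\le F_j^* .$$
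Also, $t-r_j\le F_j^*$ whenever $x_{ij}(t)=1$. Multiply (5) by $x_{ij}(t)/p_{ij}$, integrate over $t$, and sum over $i$ and $j$:
$$\sum_j\alpha_j\le\sum_i\int\sum_jx_{ij}(t)\,h_{ij}\,v_{i,a_{ij}}(t)\,dt+(\sigma_0+2)B\sum_jw_jF_j^* .$$
The jobs with $x_{ij}(t)=1$ form a feasible set on machine $i$. By (P1), the integrand is at most $\rho M(v_i(t))$. ∎

Lemmas 3.2, 3.4, 3.5 and 3.6 prove Theorem 1.1. The same analysis extends the capacity-augmented result of [6] to any number of resources.

**Corollary 3.7.** *With capacity $1+\varepsilon$ in every resource, CMS has a deterministic immediate-dispatch algorithm that is $(1+\varepsilon)$-speed $(2d/\varepsilon)^{O(d^2)}$-competitive against the optimum with unit capacities.*

*Proof.* Allow configurations of load at most $(1+\eta)\mathbf 1$, noting that $\eta\le\varepsilon$. Observation 2.2 and the bound $c_a\le B$ remain valid. The collection $X$ in Observation 3.3 is now itself a configuration, so (P1) holds with $\rho=1+1/L$.

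Set $\sigma=1+\varepsilon$ and $\sigma_0=1+\varepsilon/2$. Inequality (2) still holds, and the proofs of Lemmas 3.2, 3.5 and 3.6 are unchanged. ∎

## 4 A Matching Lower Bound

This section proves Theorem 1.2. The instance has jobs on $d+1$ levels, with much shorter jobs on each successive level. Offline, a machine can run one job of every level at the same time. However, each new job is slightly too large to fit beside almost all of the longer jobs that the algorithm has started on its machine. The algorithm must therefore process the levels separately. This costs one unit of speed for each of the first $d$ levels and half a unit for the last.

Fix a deterministic non-migratory algorithm with speed $\sigma$, and let $g=d+\frac12-\sigma>0$. Choose an integer $N\ge2$ with
$$(1-1/N)^3\big(d+\tfrac12\big)\ge\sigma+g/2, \tag{6}$$
and use $m=N^{d+2}$ machines. For a large integer $\Lambda$, set
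$$Q=(d+1)N\Lambda,\qquad T=\lceil4\sigma\Lambda/g\rceil .$$

### 4.1 Constructing the Instance

Jobs of level $\ell\in\{1,\dots,d+1\}$ have weight $1$ and processing time $p_\ell=Q^{1-\ell}$. *Period $b$ of level $\ell$* is the interval $[bp_\ell,(b+1)p_\ell)$, for integers $0\le b<T/p_\ell$. The periods of different levels are nested. Every job is released at the beginning of a period of its level and has an *index* in $\{1,\dots,N\}$.

For $0\le k\le N$, define
$$x(b,k)=\xi\,(2d)^{bN+k}.$$
Here $\xi>0$ is small enough that $x(b,k)\le\frac1{20}$ for all periods $b$ of all levels. Let $\beta_\ell=1$ for $\ell<d$, and let $\beta_d=\frac35$.

For $\ell\le d$, consider the jobs of level $\ell$ released in the period that contains time $t$. The *state* $\kappa_\ell(i,t)$ is the largest index less than $N$ of such a job that the algorithm has started on machine $i$ strictly before $t$. If there is none, the state is $0$. Within a period of level $\ell$, this state never decreases.

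**Algorithm 2: Releasing the jobs of period $b$ of level $\ell$, at time $r=bp_\ell$**

1. Group the machines by the vector $(\kappa_1(i,r),\dots,\kappa_{\ell-1}(i,r))$.
2. Split each group into *blocks* of $N$ machines, leaving fewer than $N$ machines over.
3. For each block, release $N$ jobs with indices $1,\dots,N$. They are eligible exactly on the machines of this block.
4. Give the job with index $k$ the following demands.
   - In resource $e<\ell$, its demand is $1-\beta_e+2x(b_e,\kappa_e)$. Here $b_e$ is the period of level $e$ that contains $r$, and $\kappa_e$ is the common state of the block.
   - In resource $\ell$, if $\ell\le d$, its demand is $\beta_\ell-x(b,k)$.
   - In every resource $e>\ell$, its demand is $0$.

The jobs released at time $r$ depend only on what the algorithm did before $r$. As the algorithm is deterministic, this defines a fixed instance.

There are at most $N^d$ groups, so fewer than $N^{d+1}=m/N$ machines are left over in Step 2. Consequently, the jobs of each level have total processing time between $(1-1/N)mT$ and $mT$.

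**Lemma 4.1.** *There is a non-migratory schedule with speed $1$ and total flow time at most $(d+1)mT$.*

*Proof.* We assign the jobs of each block bijectively to its machines and run every job throughout its period. The flow time of each job then equals its processing time. It remains to choose the bijections so that the schedule is feasible.

On level $d+1$, take any bijection. For a block of level $\ell\le d$, let $\bar\kappa(i)$ be the largest value of $\kappa_\ell(i,\cdot)$ during the period. The algorithm does not migrate jobs, so the nonzero values $\bar\kappa(i)$ in the block are distinct. They are also less than $N$. Give job $\bar\kappa(i)+1$ to each machine with $\bar\kappa(i)>0$, and match the remaining jobs and machines arbitrarily. Every machine now has a job whose index exceeds its state throughout the period.

Fix a machine, a time and a resource $e$. Let $b$ be the current period of level $e$, and let $k$ be the index of the machine's job of level $e$. If the machine was left over in this period, its state is $0$ throughout, and we take $k=1$.

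Jobs of levels below $e$ do not use resource $e$. The job of level $e$, if present, uses $\beta_e-x(b,k)$. Each running job of a higher level was released during period $b$, when the machine's state was at most $k-1$. Its demand in resource $e$ is therefore at most
$$1-\beta_e+2x(b,k-1)=1-\beta_e+x(b,k)/d .$$
If $e<d$, there are at most $d$ such jobs and $\beta_e=1$. If $e=d$, there is at most one. In both cases, the total demand is at most $1$. ∎

### 4.2 Separating the Levels

Let $S_j$ be the time at which the algorithm starts job $j$. A job $j$ of level $\ell$ is *counted* at time $t$ if it is running, its index is less than $N$, and
$$S_j+\frac{p_\ell}{\sigma N}<t\le r_j+\Lambda p_\ell .$$

**Lemma 4.2.** *At any time, all counted jobs on a machine have the same level. There is at most one of them if this level is at most $d$, and there are at most two otherwise.*

*Proof.* Suppose that a job $j$ of level $e$ and a job $j'$ of level $\ell>e$ are both counted on machine $i$ at time $t$. Since $Q\ge\sigma N\Lambda$,
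$$r_{j'}\ge t-\Lambda p_\ell\ge t-\frac{p_e}{\sigma N}>S_j .$$
Thus $j$ was started on machine $i$ before $j'$ was released.

Let $b$ and $k<N$ be the period and index of $j$. Let $b_e$ and $\kappa_e=\kappa_e(i,r_{j'})$ be the values used in the demand of $j'$. Either $b<b_e$, or $b=b_e$ and $k\le\kappa_e$. In both cases, $x(b,k)\le x(b_e,\kappa_e)$. The two jobs then use
$$1-x(b,k)+2x(b_e,\kappa_e)>1$$
units of resource $e$, a contradiction.

For the second statement, a job of level $\ell\le d$ needs more than $\frac12$ of resource $\ell$, and a job of level $d+1$ needs more than $\frac13$ of resource $d$. ∎

*Proof of Theorem 1.2.* Give one unit of work a score of $1$ on levels $1,\dots,d$, and a score of $\frac12$ on level $d+1$. By Lemma 4.2, each machine gains score from counted jobs at rate at most $\sigma$. No job is counted after time $T+\Lambda$. The total score of counted work is thus at most
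$$\sigma m(T+\Lambda)\le(\sigma+g/4)\,mT. \tag{7}$$

Call a job of level $\ell$ *late* if its flow time exceeds $\Lambda p_\ell$. Let $P$ be the total processing time of the late jobs. The jobs with index less than $N$ have total score at least $(1-1/N)^2(d+\frac12)mT$. If such a job is not late, at least a $1-1/N$ fraction of its work is counted. By (6), the counted work has score at least
$$(\sigma+g/2)\,mT-P .$$
Comparing with (7) gives $P\ge gmT/4$.

The algorithm's total flow time is at least $\Lambda P$. By Lemma 4.1, its competitive ratio is at least $g\Lambda/(4(d+1))$. The number of jobs is at most $(d+1)mTQ^d=O(\Lambda^{d+1})$, which proves the theorem. ∎

## 5 A Lower Bound for a Single Machine

This section proves Theorem 1.3. In each round, the algorithm has two ways to fill the machine with a pair of long jobs, and it learns only afterward which pair it should have saved. The demands of long jobs decrease from round to round, so jobs left over from one round cannot repair a mistake in a later one.

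By Yao's principle, it suffices to give a distribution of instances that is hard for every deterministic algorithm. Let $g=\frac{25}{24}-\sigma>0$. For a large integer $\Lambda$, set $R=\Lambda^2$ and $\mu=1/(300R)$.

### 5.1 Constructing the Rounds

Round $t\in\{0,\dots,R-1\}$ occupies $[3t,3t+3)$ and consists of three unit intervals $I_1,I_2,I_3$. Let $\theta=0.23-3\mu t$. At time $3t$, we release four *long jobs* $J^-,J,J',J^+$ with processing time $1$ and respective demands
$$\theta-\mu,\quad\theta,\quad\theta,\quad\theta+\mu .$$
All long jobs have demands in $[0.22,0.24]$. Those of earlier rounds have demand at least $\theta+2\mu$.

In each interval $I_k$, we release $\Lambda^2$ *short jobs* with processing time $\Lambda^{-2}$, one at each multiple of $\Lambda^{-2}$. Their demands depend on an independent fair coin for the round:

| Coin | $I_1$ | $I_2$ | $I_3$ |
|---|---|---|---|
| heads | $1-2\theta$ | $1-\theta$ | $1-\theta$ |
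| tails | $1-2\theta$ | $1-(\theta-\mu)$ | $1-(\theta+\mu)$ |

**Observation 5.1.** *For every outcome of the coins, $\mathrm{OPT}\le15R$.*

*Proof.* Run each short job on release. On heads, add $\{J^-,J^+\}$ in $I_1$, then $J$ in $I_2$ and $J'$ in $I_3$. On tails, add $\{J,J'\}$, then $J^-$, then $J^+$. Per round, the short jobs have total flow time $3$ and the long jobs at most $12$. ∎

### 5.2 Bounding the Deficit

Give each long job a score of $\frac14$, each short job of an interval $I_1$ a score of $\frac12$, and every other short job a score of $\frac34$.

Every feasible set has score at most $1$. Indeed, it contains at most four long jobs and at most one short job. A short job of score $\frac12$ leaves room for at most two long jobs, and one of score $\frac34$ leaves room for at most one.

Fix a deterministic algorithm, and let $\mathrm{score}(\tau)$ be the score of its running set at time $\tau$. The *deficit* of round $t$ is
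$$D_t=\sigma\int_{3t}^{3t+3}\big(1-\mathrm{score}(\tau)\big)\,d\tau .$$
This is a weighted analogue of the area deficit used for makespan by Edler, Jansen, Ohnesorge and Pirotton [5].

Within a round, let $e_k$ be the work of the short jobs of $I_k$ that remains at the end of $I_k$. Write $E_t=e_1+e_2+e_3$.

**Lemma 5.2.** *Every round satisfies $\mathbb E[D_t]\ge\frac18-\frac14\mathbb E[E_t]$.*

*Proof.* Let $f_1$ be the work done during $I_1$ on its own short jobs while fewer than two long jobs run. Let $f_2$ be the work done during $I_2$ and $I_3$ on their own short jobs while no long job runs. At these times the score is at most $\frac34$, so $D_t\ge(f_1+f_2)/4$.

Let $y$ be the work done on $J^-$ during $I_1$, and let $z$ be the total work done on $J$ and $J'$ during $I_1$. Two long jobs that fit beside a short job of $I_1$ have total demand at most $2\theta$. Such a pair either contains $J^-$ or equals $\{J,J'\}$. Hence
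$$y+z/2\ge1-e_1-f_1. \tag{8}$$

**Case 1:** The coin shows heads. The only long jobs that fit beside the short jobs of $I_2$ and $I_3$ are $J^-$, $J$ and $J'$. They have $3-y-z$ units of work left, so
$$f_2\ge(2-e_2-e_3)-(3-y-z)=y+z-1-e_2-e_3 .$$

**Case 2:** The coin shows tails. Only $J^-$ fits beside the short jobs of $I_2$, so
$$f_2\ge(1-e_2)-(1-y)\ge y-e_2-e_3 .$$

The coin is independent of $y$ and $z$, because it has no effect on the input before $I_2$. Averaging the two cases gives
$$\mathbb E[f_2]\ge\mathbb E[y+z/2]-\tfrac12-\mathbb E[e_2+e_3].$$
With (8), we obtain $\mathbb E[f_1+f_2]\ge\frac12-\mathbb E[E_t]$. ∎

*Proof of Theorem 1.3.* Let $U$ be the total unfinished work at time $3R+\Lambda$, and let $E=\sum_tE_t$. Weighted by the scores, the work released in one round is $4\cdot\frac14+\frac12+2\cdot\frac34=3$. Therefore,
$$3R-U\le\sigma(3R+\Lambda)-\sum_tD_t .$$
Taking expectations and applying Lemma 5.2 yields
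$$\mathbb E[U]+\tfrac14\mathbb E[E]\ge\Big(\frac{25}8-3\sigma\Big)R-\sigma\Lambda=3gR-\sigma\Lambda. \tag{9}$$

Let $F$ be the algorithm's total flow time. A job that is unfinished at time $3R+\Lambda$ has flow time at least $\Lambda$ and at most one unit of work left. Hence $F\ge\Lambda U$.

In each of the $3R$ intervals, the short jobs released in the last $1/\Lambda$ time units have total work $1/\Lambda$. Any other short job that is unfinished at the end of its interval has flow time at least $1/\Lambda$, which is $\Lambda$ times its processing time. Hence $F\ge\Lambda E-3R$.

Combining these two bounds with (9) and $R=\Lambda^2$, we get
$$\tfrac54\,\mathbb E[F]\ge R\big(3g\Lambda-\sigma-\tfrac34\big).$$
By Observation 5.1, the competitive ratio is $\Omega(\Lambda)$. The instance has $4R+3R\Lambda^2=O(\Lambda^4)$ jobs, so the theorem follows. ∎

## 6 Open Questions

For one machine and one resource, Theorems 1.1 and 1.3 place the speed threshold between $25/24$ and $3/2$. Its exact value remains open.

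The proof of Theorem 1.2 uses both determinism and the absence of migration. Can randomization or migration lower the threshold below $d+\frac12$? Our bounds also leave open what happens at speed exactly $d+\frac12$.

Finally, the ratio in Theorem 1.1 grows quickly with $d$ because of the number of types. It would be useful to obtain the same speed with a ratio that is polynomial in $d$ and $1/\varepsilon$.
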